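\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\tl}{\mathbf{tl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mdim}{\textsc{Metric Dimension}}

\begin{document}

\title{Tight Bounds for Metric Dimension\\ on Graphs of Bounded Tree-length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The metric dimension of a graph is the least number of vertices whose distances tell all vertices apart. Belmonte, Fomin, Golovach and Ramanujan proved that computing it is fixed-parameter tractable when the tree-length $\ell$ is combined with either the maximum degree $\Delta$ or the solution size $k$. Their running time is triple-exponential in $k$. We give an algorithm that, for every fixed $\ell$, runs in time $2^{O(k^2\ell^k)}n^2$ and in time $2^{2^{O(\Delta^\ell)}}n^2$. On chordal graphs the first bound is $2^{O(k^2)}n^2$. We also prove that, under the Exponential Time Hypothesis, the exponent $k^2\ell^k$ is optimal up to a constant factor for every $\ell\geq1$, and so is the exponent $\Delta^\ell$ for every $\ell\geq2$.
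\end{abstract}

\section{Introduction}
Let $G$ be a connected graph with $n$ vertices. Two vertices are \emph{resolved} by a vertex $w$ if their distances to $w$ differ. A \emph{resolving set} contains such a vertex for every pair of distinct vertices, and the size of a smallest resolving set is the \emph{metric dimension} $\md(G)$. These notions are due to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}. We study the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\mdim\\
\textbf{Input:} A connected graph $G$, an integer $k\geq1$.\\
\textbf{Question:} Does $G$ have a resolving set with at most $k$ vertices?
\end{minipage}}
\medskip

The problem is NP-complete on split graphs~\cite{ELW} and on interval graphs~\cite{FMNPV}, and it is W[2]-hard with respect to $k$ on subcubic graphs~\cite{HN}. Foucaud et al.~\cite{FMNPV} solved it in time $2^{O(k^4)}n$ on interval graphs. Belmonte et al.~\cite{BFGR} extended fixed-parameter tractability to graphs of \emph{tree-length} at most $\ell$, that is, graphs with a tree decomposition whose bags have diameter at most $\ell$. Chordal graphs are the case $\ell=1$, and permutation graphs are covered by $\ell=2$. The main theorem of~\cite{BFGR} gives an algorithm with running time
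\[
2^{2^{O(\ell\Delta^{3\ell+2})}}n^{O(1)},\qquad\text{and hence}\qquad 2^{2^{2^{O(k\ell)}}}n^{O(1)},
\]
since yes-instances have maximum degree $\Delta<3^k$. If an optimal decomposition is supplied, $\Delta^{3\ell+2}$ can be replaced by $\Delta^{\ell+1}$.

Later work asked whether the hypotheses of this theorem can be weakened. Bounded treewidth is not enough~\cite{BP,LP}, not even treewidth two~\cite{Benoit}. The problem is fixed-parameter tractable by treewidth on chordal graphs~\cite{BDP}, and by treewidth plus diameter, where a double-exponential dependence is necessary~\cite{ICALP}. However, Chakraborty, Ordyniak and Siebertz~\cite{COS} recently proved NP-completeness for graphs of treewidth three and tree-length two. So the degree cannot be replaced by the treewidth. To our knowledge, the two running times above have not been improved.

In this paper we determine the optimal dependence on both $k$ and $\Delta$. Our main result is the following. Its hidden constants are absolute, and the algorithm receives $\ell$ but no decomposition.

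\begin{theorem}\label{thm:alg}
On graphs of tree-length at most $\ell$ and maximum degree at most $\Delta\geq2$, \mdim{} can be solved in time
\begin{itemize}
\item[i)] $2^{O(k^2\ell^{k+3})}\cdot n^2$;
\item[ii)] $2^{2^{O(\Delta^\ell)}}\cdot n^2$;
\item[iii)] $2^{\Delta^{O(1)}}\cdot n^2$ if $\ell=1$.
\end{itemize}
\end{theorem}

Part i) removes one exponential from the dependence on $k$. On chordal graphs it removes two, and the resulting dependence on $k$ is also better than that of~\cite{FMNPV} for interval graphs.

\begin{corollary}
\mdim{} can be solved in time $2^{O(k^2)}n^2$ on chordal graphs and in time $2^{O(k^22^k)}n^2$ on permutation graphs.
\end{corollary}

Under the Exponential Time Hypothesis (ETH), these bounds are tight for each value of the tree-length separately. In particular, neither the base $\ell$ nor the factor $k^2$ can be lowered.

\begin{theorem}\label{thm:k}
Fix $\ell\geq1$. Unless ETH fails, \mdim{} cannot be solved in time $2^{o(k^2\ell^k)}n^{O(1)}$ on graphs of tree-length at most $\ell$.
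\end{theorem}

\begin{theorem}\label{thm:deg}
Fix $\ell\geq2$. Unless ETH fails, \mdim{} cannot be solved in time $2^{2^{o(\Delta^\ell)}}n^{O(1)}$ on graphs of tree-length at most $\ell$. If instead $\ell$ is the parameter, then ETH excludes time $2^{2^{2^{o(\ell)}}}n^{O(1)}$, even for $\Delta\leq30$.
\end{theorem}

As in~\cite{BFGR}, our algorithm combines a locality lemma with dynamic programming over \emph{projections}, which are distance functions up to an additive constant. We handle each pair at the midpoint of a shortest path between its vertices, where a ball of radius $3\ell+1$ decides whether it is resolved. The main work is to count the projections on such a ball. For this we show that, for fixed $\ell$, all long shortest paths arriving from one direction can be met by $O(k\ell^k)$ vertices.

The lower bounds build on two known techniques. One is to choose assignments to groups of variables by single solution vertices. It was used by Foucaud et al.~\cite{STACS} for the parameter vertex cover number, and related bounds for \textsc{Locating-Dominating Set} and \textsc{Test Cover} were proved by Chakraborty et al.~\cite{CFMT}. The other is to represent literals by subsets of a small separator~\cite{ICALP}. What we add are long ``cables'' of tree-length at most $\ell$ that carry as much information as our upper bounds allow. Ladders play a related role in~\cite{COS}.

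\section{Basic definitions and preliminaries}
\noindent\textbf{Graphs.}
Graphs are finite, simple and undirected. We write $V=V(G)$, $\dist$ for the distance in $G$, and $N^r[v]$ for the ball of radius $r$ around $v$. Diameters of vertex sets are measured in $G$. The \emph{Gromov product} of $x$ and $y$ at $v$ is
\[
(x|y)_v=\tfrac12\bigl(\dist(v,x)+\dist(v,y)-\dist(x,y)\bigr).
\]
It is a multiple of $1/2$ between $0$ and $\dist(v,x)$. For integers $a\leq b$, let $[a,b]=\{a,\ldots,b\}$. We denote the maximum norm by $\|\cdot\|$ and the all-ones vector by $\one$.

\medskip
\noindent\textbf{Tree decompositions.}
A \emph{tree decomposition} assigns a \emph{bag} $X_i\subseteq V$ to each node $i$ of a tree $T$, so that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{length} is the largest diameter of a bag, and the \emph{tree-length} $\tl(G)$ is the least possible length~\cite{DG}. The bags meeting a connected subgraph also form a subtree, which we call the subtree of that subgraph. Hence, if $j$ lies between $i$ and $i'$ in $T$, then $X_j$ meets every path from $X_i$ to $X_{i'}$. We also use the Helly property: pairwise intersecting subtrees of $T$ have a common node.

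\medskip
\noindent\textbf{The Exponential Time Hypothesis.}
By a \emph{formula} we mean a CNF formula in which each clause has between one and three literals and each variable occurs in at most three clauses. By the Sparsification Lemma~\cite{IPZ} and the usual replacement of variables by copies, ETH implies that satisfiability of formulas with $N$ variables cannot be decided in time $2^{o(N)}$.

\section{\mdim{} on graphs of bounded tree-length}\label{sec:alg}
Throughout this section $G$ is connected and has a tree decomposition of length at most $\ell$, with tree $T$ and bags $X_i$. The decomposition is used only in the analysis.

\subsection{Properties of graphs of bounded tree-length}
The first lemma is a form of the known fact that these graphs are hyperbolic~\cite{CDEHV}.

\begin{lemma}\label{lem:hyp}
For all $v,x,y\in V$, every $(x,y)$-path has a vertex within distance $(x|y)_v+3\ell/2$ of $v$. Consequently, for every $z\in V$,
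\begin{equation}\label{eq:hyp}
(x|y)_v\geq\min\{(x|z)_v,(z|y)_v\}-3\ell/2.
\end{equation}
\end{lemma}

\begin{proof}
The given path, a shortest $(v,x)$-path and a shortest $(v,y)$-path intersect pairwise. By the Helly property, one bag contains vertices $c,x',y'$ of these three paths respectively. From $\dist(x,y)\leq\dist(x,x')+\ell+\dist(y',y)$ we get $\dist(v,x')+\dist(v,y')\leq2(x|y)_v+\ell$. So $x'$ or $y'$ is within distance $(x|y)_v+\ell/2$ of $v$, and $c$ is as required.

For~\eqref{eq:hyp}, take an $(x,y)$-path in the union of a shortest $(x,z)$-path and a shortest $(z,y)$-path. By the triangle inequality, these two paths are at distance at least $(x|z)_v$ and $(z|y)_v$ from $v$, respectively.
\end{proof}

Beaudou et al.~\cite{BBFQR} proved that $n=O(kd^2(\ell+1)^k)$ if $G$ has diameter $d$ and $\md(G)\leq k$. We need a bound of this kind for balls, and a crude one suffices.

\begin{lemma}\label{lem:ball}
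If $\md(G)\leq k$, then $|N^r[v]|\leq k(r+1)^2(6\ell+1)^k$ for all $v$ and $r$.
\end{lemma}

\begin{proof}
Let $W$ be a nonempty resolving set with $|W|\leq k$. For $x\in N^r[v]$, choose $z\in W$ maximizing $(x|z)_v$. There are at most $k(r+1)^2$ possibilities for the triple $(z,\dist(v,x),(x|z)_v)$. For $w\in W$, inequality~\eqref{eq:hyp} and the choice of $z$ give $(z|w)_v\geq(x|w)_v-3\ell/2$. Using~\eqref{eq:hyp} again, we see that $(x|w)_v$ differs from $\min\{(x|z)_v,(z|w)_v\}$ by at most $3\ell/2$. So the triple leaves at most $6\ell+1$ values for each $\dist(x,w)$, and these distances determine $x$.
\end{proof}

The next lemma is the source of the base $\ell$ in Theorem~\ref{thm:alg}. Fix vertices $v$ and $u$, and call $\dist(v,x)$ the \emph{height} of $x$. Let $C_j$ be the set of vertices of height $j$ that are joined to $u$ by a path on which all heights are at least $j$. A path $x_ax_{a+1}\cdots x_b$ with $x_j\in C_j$ for all $j$ is called \emph{radial over $[a,b]$}.

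\begin{lemma}\label{lem:radial}
Suppose that $\md(G)\leq k$, and let $h=150k\ell^2$. For every integer $a\geq0$, some set of at most $66k\ell^{k+1}$ vertices meets all radial paths over $[a,a+h]$.
\end{lemma}

\begin{proof}
Apply Menger's theorem to the digraph of all edges from $C_j$ to $C_{j+1}$, $a\leq j<a+h$. It then suffices to bound the size of a family $\mathcal P$ of vertex-disjoint radial paths over $[a,a+h]$. Let $W$ be a resolving set with $|W|\leq k$, and put $g_w=(u|w)_v$ for $w\in W$.

\medskip
\noindent\emph{Step 1: an interval on which many paths behave alike.}
For $x\in C_j$ define
\begin{equation}\label{eq:err}
e_w(x)=2\bigl(\min\{j,g_w\}-(x|w)_v\bigr)=\dist(w,x)-|j-g_w|-\dist(v,w)+g_w.
\end{equation}
We have $(x|w)_v\leq j$, and $(x|u)_v\geq j-3\ell/2$ by Lemma~\ref{lem:hyp}. Thus~\eqref{eq:hyp} gives $(x|w)_v\geq\min\{j,g_w\}-3\ell$ and $g_w\geq(x|w)_v-3\ell$. Hence $|e_w(x)|\leq6\ell$. Along a radial path, the integer $e_w(x_j)$ is nondecreasing for $j\leq g_w$ and nonincreasing for $j\geq g_w$. It therefore changes at most $12\ell$ times in each of these two ranges.

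Cut $[a,a+h]$ into $50k\ell$ \emph{blocks} of length $3\ell$, with consecutive blocks sharing an endpoint. A block is \emph{good} for a path if, for every $w\in W$, the number $g_w$ is not strictly between its endpoints and $e_w(x_j)$ is constant on it. For each path, at most $k(24\ell+1)\leq25k\ell$ blocks are not good. So some block $J$ is good for at least half of the paths in $\mathcal P$. On all these paths, for $j,j'\in J$,
\begin{equation}\label{eq:sign}
\dist(w,x_{j'})-\dist(w,x_j)=\varepsilon_w(j'-j),
\end{equation}
where $\varepsilon_w\in\{-1,1\}$ depends only on $w$ and $J$.

\medskip
\noindent\emph{Step 2: two vertices in one bag.}
Let $Q$ be a path of $T$ from a bag containing $v$ to a bag containing $u$, and let $U$ be the union of its bags. We claim that every radial path over $J$ has two vertices in a common bag of $Q$.

First, every subpath $x_j\cdots x_{j+\ell}$ meets $U$. Otherwise its subtree is disjoint from $Q$, and the bag of $Q$ nearest to this subtree meets every path from the subpath to $u$ or $v$. That bag contains a vertex of height less than $j$ from a shortest $(x_j,v)$-path. It also contains a vertex of height at least $j+\ell$, because $x_{j+\ell}\in C_{j+\ell}$. So its diameter exceeds $\ell$, a contradiction.

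As $|J|=3\ell+1\geq2(\ell+1)$, the radial path has at least two vertices in $U$. Take two with no vertex of $U$ between them. If they are adjacent, the claim follows from the Helly property. If not, the subtree of the part strictly between them is disjoint from $Q$, and the bag of $Q$ nearest to this subtree contains both.

\medskip
\noindent\emph{Step 3: counting.}
Consider, in their order along $Q$, the bags $X$ of $Q$ that meet $\bigcup_{j\in J}C_j$. Assign to each the vector $\mu(X)=(\dist(w,X))_{w\in W}$. By~\eqref{eq:err}, $\dist(w,\cdot)$ varies by at most $15\ell$ on $\bigcup_{j\in J}C_j$, so each coordinate of $\mu$ varies by at most $16\ell$. Moreover, $\dist(w,X)$ does not decrease as we move along $Q$ away from the node nearest to a fixed bag containing $w$. Each coordinate thus changes at most $32\ell$ times, and there are at most $32k\ell+1\leq33k\ell$ different vectors $\mu$.

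For each path for which $J$ is good, choose $j<j'$ in $J$ and a bag $X$ of $Q$ containing $x_j$ and $x_{j'}$. Put $\mu=\mu(X)$. Both $\dist(w,x_j)$ and $\dist(w,x_{j'})$ lie in $[\mu_w,\mu_w+\ell]$. By~\eqref{eq:sign}, the former avoids one end of this interval, and $\varepsilon_w$ determines which. Since $W$ is resolving, each $\mu$ leaves at most $\ell^k$ possibilities for the vertex $x_j$. The paths are disjoint, so $|\mathcal P|/2\leq33k\ell\cdot\ell^k$.
\end{proof}

\subsection{Projections on balls}
Following~\cite{BFGR}, the \emph{projection} of a vertex $s$ on a set $B$ is the function $b\mapsto\dist(s,b)-\dist(s,B)$ on $B$. Thus $s$ and $s'$ have the same projection on $B$ exactly when $\dist(s,\cdot)-\dist(s',\cdot)$ is constant on $B$. If a set $Y$ meets every $(s,x)$-path, then
\begin{equation}\label{eq:sep}
\dist(s,x)=\min_{y\in Y}\bigl(\dist(s,y)+\dist(y,x)\bigr).
\end{equation}
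For every pair of distinct vertices $x,y$ we fix a \emph{midpoint}: a vertex $v$ on a shortest $(x,y)$-path with $|\dist(v,x)-\dist(v,y)|\leq1$. The next lemma takes the place of the Locality Lemma of~\cite{BFGR}.

\begin{lemma}\label{lem:local}
Let $v$ be the midpoint of $x,y$. If $s$ and $s'$ have the same projection on $B=N^{3\ell+1}[v]$, then either both or neither of them resolve $x$ and $y$.
\end{lemma}

\begin{proof}
Assume that $s\neq s'$ and $\dist(s,x)=\dist(s,y)$, and let $Y=N^{3\ell}[v]$. The products $(s|x)_v$ and $(s|y)_v$ differ by at most $1/2$. Since $(x|y)_v=0$, the smaller one is at most $3\ell/2$ by~\eqref{eq:hyp}. By Lemma~\ref{lem:hyp}, $Y$ meets every path from $s$ to $x$ or $y$.

The vertices $s$ and $s'$ have a common nearest vertex $z$ in $B$. One of them differs from $z$, and on a shortest path from it to $z$ the predecessor of $z$ is outside $B$. Hence $z\notin Y$, and the shortest paths from $s$ and $s'$ to $z$ avoid $Y$. It follows that $Y$ also meets every path from $s'$ to $x$ or $y$. Now~\eqref{eq:sep} gives $\dist(s',x)=\dist(s',y)$.
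\end{proof}

Put $R=6\ell+1$. Let $p(G)$ be the maximum, over all $v\in V$, of the number of different projections of vertices of $G$ on $N^R[v]$.

\begin{lemma}\label{lem:pk}
If $\md(G)\leq k$, then $p(G)\leq2^{O(k\ell^{k+3})}$.
\end{lemma}

\begin{proof}
Let $B=N^R[v]$ and $L=R+(2R+1)h$, with $h$ as in Lemma~\ref{lem:radial}. Fix a vertex $u$ of height $L$. We count the projections of the vertices $s$ for which $u$ lies on a shortest $(v,s)$-path. Cut $[R,L]$ into $2R+1$ intervals of length $h$, and let $Y$ be the union of the sets that Lemma~\ref{lem:radial} gives for them. Then $|Y|\leq\eta:=66(2R+1)k\ell^{k+1}$.

Let $P$ be a shortest path from such a vertex $s$ to some $b\in B$. It has at most $\dist(v,s)+R$ steps, and at least $\dist(v,s)-R$ of them decrease the height. So at most $2R$ steps do not. For each of our intervals $[a,a+h]$, consider the part of $P$ from its first vertex of height $a+h$ to its first vertex of height $a$. These $2R+1$ parts are edge-disjoint, so in one of them every step decreases the height. A vertex of height $j$ on that part reaches $s$ along $P$, and then $u$, without going below height $j$. The part is therefore a reversed radial path, and $P$ meets $Y$.

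For $y\in Y$ let $f_s(y)=\dist(s,y)+\dist(y,v)-\dist(s,v)\geq0$. If $y$ lies on $P$, then $f_s(y)\leq\dist(s,b)+R-\dist(s,v)\leq2R$. Hence
\[
\dist(s,b)-\dist(s,v)=\min\{f_s(y)-\dist(y,v)+\dist(y,b)\mid y\in Y,\ f_s(y)\leq2R\}.
\]
So the values $\min\{f_s(y),2R+1\}$, $y\in Y$, determine the projection of $s$ on $B$. Summing over $u$, and adding one projection for each vertex of height less than $L$, we get at most $|N^L[v]|\cdot(2R+2)^\eta$ projections. Since $L=O(k\ell^3)$ and $\eta=O(k\ell^{k+2})$, Lemma~\ref{lem:ball} completes the proof.
\end{proof}

\begin{lemma}\label{lem:pdeg}
If $G$ has maximum degree at most $\Delta\geq2$, then $p(G)\leq2^{O(\Delta^\ell)}$. If moreover $\ell=1$, then $p(G)\leq2\Delta^9$.
\end{lemma}

\begin{proof}
A ball of radius $r$ has at most $2\Delta^r$ vertices. Let $B=N^R[v]$ and $s\in V$. Among the bags meeting $B$, let $X$ be the one nearest to a fixed bag containing $s$. Then $X$ meets every path from $s$ to $B$. So does $N^\ell[z]\supseteq X$, where $z\in X\cap B$. By~\eqref{eq:sep}, the projection of $s$ on $B$ is determined by $z$ and the projection of $s$ on $N^\ell[z]$. The latter is determined by its differences along the edges of a spanning tree of $N^\ell[z]$, which lie in $\{-1,0,1\}$. Hence $p(G)\leq2\Delta^R\cdot3^{2\Delta^\ell}=2^{O(\Delta^\ell)}$.

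Now let $\ell=1$, so that $G$ is chordal and $X$ is a clique. It suffices to find a vertex $s'$ within distance one of $X$, and thus in $N^9[v]$, with the same projection on $B$ as $s$. We may assume that $d=\dist(s,X)\geq1$. For each $x\in X$ at distance $d$ from $s$, consider the nonempty set of its neighbors at distance $d-1$ from $s$. These sets are nested. Indeed, suppose that $x_1$ and $x_2$ each had such a neighbor not adjacent to the other. Join these two neighbors by a path, as short as possible, whose interior lies in $N^{d-2}[s]$. Together with $x_1x_2$, it would form an induced cycle of length at least four.

Let $s'$ belong to all these sets. It is adjacent to exactly those vertices of $X$ that are nearest to $s$, so $s$ and $s'$ have the same projection on $X$. A shortest $(s,s')$-path avoids $X$, so $X$ also meets every path from $s'$ to $B$. By~\eqref{eq:sep}, $s'$ is as required.
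\end{proof}

\subsection{The algorithm}
We use the layering decomposition (see~\cite{DG}) and the scheme of dynamic programming over inner and outer equivalence classes of Bui-Xuan, Telle and Vatshelle~\cite{BTV}.

\begin{lemma}\label{lem:dp}
Let $b=\max_v|N^R[v]|$ and $K=\sum_{i=0}^k\binom{p(G)}{i}$. Given $G$, $k$ and $\ell$, one can decide whether $\md(G)\leq k$ in time $(bK)^{O(1)}n^2$.
\end{lemma}

\begin{proof}
\textbf{The cuts.}
Measure heights from an arbitrary vertex. Let $D$ be a component of the subgraph induced by the vertices of height at least $j$, and let $C$ be its set of vertices of height $j$. For $x,y\in C$, Lemma~\ref{lem:hyp} gives $j\leq j-\dist(x,y)/2+3\ell/2$. So $C$ has diameter at most $3\ell$. The components of $D-C$ are components for the height $j+1$. We assemble $D$ from them and from the single vertices of $C$, adding one piece at a time.

Doing this recursively, we obtain a binary tree whose $2n-1$ nodes are vertex sets. Its root is $V$, its leaves are the singletons, and each inner node is the disjoint union of its children. For each node $A$, some set of diameter at most $3\ell$ contains an end of every edge between $A$ and $\bar A=V\setminus A$.

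\medskip
\noindent\textbf{The classes.}
For any $A\subseteq V$, let $\partial A$ be the set of vertices of $A$ within distance $3\ell+1$ of $\bar A$. Two vertices of $A$ are in the same \emph{$A$-class} if they have the same projection on $\partial A$; there is a single $V$-class. By~\eqref{eq:sep}, this is equivalent to having the same projection on $\partial A\cup\bar A$. For $S\subseteq A$, let $\cl_A(S)$ be the union of the $A$-classes meeting $S$. We note three facts.
\begin{itemize}
\item[a)] If $A\subseteq A'$, then each $A$-class lies in an $A'$-class, because $\partial A'\cup\bar{A'}\subseteq\partial A\cup\bar A$.
\item[b)] Among the pairs with midpoint outside $A$, the sets $S$ and $\cl_A(S)$ resolve the same ones, by Lemma~\ref{lem:local}.
\item[c)] If $A$ is a node, then $\partial A\cup\partial\bar A$ lies in a ball of radius $R$. So there are at most $p(G)$ $A$-classes and at most $p(G)$ $\bar A$-classes.
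\end{itemize}

\noindent\textbf{The tables.}
Let $A$ be a node, $I$ a union of $A$-classes and $O$ a union of $\bar A$-classes. Let $f_A(I,O)$ be the least size of a set $S\subseteq A$ such that $\cl_A(S)=I$ and $S\cup O$ resolves all pairs with midpoint in $A$. The value is $+\infty$ if there is no such set. Then $\md(G)\leq k$ if and only if $f_V(V,\emptyset)\leq k$.

At a leaf we compute the values directly, using one vertex from each class. If $A$ has children $A_1$ and $A_2$, then
\[
f_A(I,O)=\min\Bigl(f_{A_1}\bigl(I_1,\cl_{\bar A_1}(O\cup I_2)\bigr)+f_{A_2}\bigl(I_2,\cl_{\bar A_2}(O\cup I_1)\bigr)\Bigr),
\]
where the minimum is over all unions $I_1$ of $A_1$-classes and $I_2$ of $A_2$-classes with $\cl_A(I_1\cup I_2)=I$. To see this, let $S_i\subseteq A_i$ and $I_i=\cl_{A_i}(S_i)$. By a), $\cl_A(S_1\cup S_2)=\cl_A(I_1\cup I_2)$. By b), $S_1\cup S_2\cup O$ resolves a pair with midpoint in $A_1$ exactly when $S_1\cup\cl_{\bar A_1}(O\cup I_2)$ does. The same holds with the indices exchanged.

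We keep only the entries in which $I$ and $O$ each consist of at most $k$ classes, and treat the others as $+\infty$. This cannot decrease a value. On the other hand, let $W$ be a resolving set with $1\leq|W|\leq k$. By induction, the value computed at $A$ for $(\cl_A(W\cap A),\cl_{\bar A}(W\setminus A))$ is at most $|W\cap A|$. So the answer remains correct.

\medskip
\noindent\textbf{Running time.}
A breadth-first search from each vertex, followed by a traversal of its search tree, gives all distances and midpoints in total time $O(bn^2)$. The binary tree can be built within the same bound. The classes at one node are found by radix sort in time $b^{O(1)}n$. Each table has at most $K^2$ entries, and each pair of vertices is examined at only one leaf. The total time is $(bK)^{O(1)}n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Parts ii) and iii) follow from Lemmas~\ref{lem:pdeg} and~\ref{lem:dp}, as $b\leq2\Delta^R$ and $K\leq2^{p(G)}$. For i), we compute the maximum degree, $b$ and $p(G)$, in this order. We reject as soon as one of them exceeds the explicit bound in Lemma~\ref{lem:ball} or in the proof of Lemma~\ref{lem:pk}. Otherwise we apply Lemma~\ref{lem:dp} with $K\leq(p(G)+1)^k=2^{O(k^2\ell^{k+3})}$.
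\end{proof}

\section{A lower bound in terms of the solution size}\label{sec:k}
In this section we prove Theorem~\ref{thm:k}. We fix $\ell$, and hidden constants may depend on it. Let $\varphi$ be a formula with $N$ variables.

\subsection{Chordal graphs}
For $\ell=1$ it suffices to carry out the approach of~\cite{STACS,CFMT} in a split graph. Divide the variables into $r=\lceil\sqrt N\rceil$ groups of size at most $r$. Form a set system whose elements are the groups and the clauses. Each assignment to a group gives a set, consisting of that group and the clauses that the assignment satisfies. Then $\varphi$ is satisfiable if and only if $r$ sets cover all elements. For a suitable $\beta=O(r)$, give all sets and elements distinct \emph{codes}, which are subsets of $[1,\beta]$ of size between $2$ and $\beta-1$.

The clique consists of a vertex $c_F$ for each set $F$, vertices $a_j,a_j'$ for $j\in[1,\beta]$, and a universal vertex. The independent set consists of vertices $g_e,g_e'$ for each element $e$, and vertices $b_j,b_j'$ for $j\in[1,\beta]$. We join $a_j,a_j'$ to $b_j,b_j'$, and to $g_e,g_e'$ whenever $j$ is in the code of $e$. We join $c_F$ to $b_j,b_j'$ whenever $j$ is in the code of $F$, and to $g_e$ whenever $e\in F$. Let $k=2\beta+r$.

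The graph has diameter two. A resolving set meets each of the $2\beta$ twin pairs $\{a_j,a_j'\}$ and $\{b_j,b_j'\}$. The pair $g_e,g_e'$ is resolved only by its own vertices and by the $c_F$ with $e\in F$. As every element lies in a set, a resolving set of size at most $k$ yields a cover by at most $r$ sets.

Conversely, take all $a_j$, all $b_j$, and the vertices of a cover. Among the other vertices, those in the clique are the ones adjacent to all $a_j$, and the $b_j$ tell them apart. The $a_j$ tell apart those in the independent set, except for the pairs $g_e,g_e'$, which the cover resolves. Since $k=O(\sqrt N)$ and the construction takes time $2^{O(\sqrt N)}$, Theorem~\ref{thm:k} holds for $\ell=1$.

\subsection{Cables and gadgets}\label{sec:cable}
The remaining two reductions produce graphs of the following shape. There is a set $\Omega$ of \emph{rails}, and there are \emph{layers} $L_t=\Omega\times\{t\}$ for $t\in[0,\theta]$. The edges between different layers are exactly the edges $(\omega,t)(\omega,t+1)$. For $t<\theta$ there is a set $M_t$ of \emph{connectors}, whose neighbors lie in $L_t\cup M_t\cup L_{t+1}$. The layers and connectors form the \emph{cable}. The rest of the graph consists of \emph{gadgets}, each of which has all its outside neighbors in a single layer. The \emph{level} of a gadget vertex is its distance to that layer, and layer vertices have level $0$.

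Finally, we \emph{pin} some vertices by attaching two leaves to each. Every resolving set contains one of the two leaves. The distance from a leaf to any other vertex is one more than the distance from its neighbor. So a leaf in the solution plays the role of the pinned vertex.

\medskip
\noindent\textbf{The cable.}
Let $\ell\geq2$, $m=\ell-1$ and $r\geq5$. As in the extremal graphs of Hernando et al.~\cite{HMPSW}, vertices are integer vectors whose coordinates will be read off from distances. For $j\in[0,r]$, let $o_j\in\{0,1\}^r$ have ones in exactly its first $j$ coordinates. Put
\[
\Lambda=\bigcup_{j=0}^r\bigl(o_j+[0,m]^r\bigr),\qquad
\Lambda^\circ=\bigcup_{j=0}^r\bigl(o_j+[1,m]^r\bigr),\qquad
\Omega=\Lambda\times[0,m]^{r+1}.
\]
For each $j\in[1,r]$, the box $o_j+[0,m]^r$ has $\ell^{r-1}$ vectors whose last entry equal to $\ell$ is the $j$-th. Hence $r\ell^{r-1}\leq|\Lambda|\leq(r+1)\ell^r$.

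We write a rail as $\omega=(x,h)$ with $h=(h_0,\ldots,h_r)$, and use the notation $h_i(\omega)$ for its entries. The rail is \emph{active} if $h_0=1$. For a vector $h$, let $h^+$ be obtained by changing all zeros to ones, and $h^-$ by changing all ones to zeros. Rails are \emph{siblings} if they have the same $x$ and the same $h^+$.

Each $M_t$ is a copy of $\Lambda^\circ\times[1,m]^{r+1}$, whose elements we write as $(y,c)$ with $c=(c_0,\ldots,c_r)$. Besides the edges along the rails, we join
\begin{itemize}
\item distinct vertices $(x,h,t)$ and $(x',h',t)$ if $\|x-x'\|\leq1$ and $h^+=(h')^+$;
\item distinct vertices $z,z'\in M_t$ if $\|z-z'\|\leq1$;
\item $(y,c)\in M_t$ to $(x,h,t)$ if $\|y-x\|\leq1$ and $c=h^+$;
\item $(y,c)\in M_t$ to $(x,h,t+1)$ if $\|y-x-\one\|\leq1$ and $c=h^+$.
\end{itemize}
Every layer vertex has a neighbor in each connector set next to its layer. Every $(y,c)\in M_t$ is adjacent to the inactive rail $(y-\one,c^-)$ in both $L_t$ and $L_{t+1}$.

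\medskip
\noindent\textbf{Cones.}
A \emph{cone} has a \emph{foot} $S\subseteq\Omega$ and possibly an \emph{axis}, which is one of the $2r+1$ coordinates of $(y,c)$. We allow three kinds:
\begin{itemize}
\item no axis, and $S=\Omega$;
\item axis $y_i$, and $S=\{(x,h)\in\Omega\mid x_i=0\}$;
\item axis $c_i$, where all rails of $S$ have $h_i\leq1$, and an inactive rail is in $S$ exactly when $h_i=0$.
\end{itemize}
For $d\in[1,m]$, level $d$ of the cone is a copy of the set of vectors in $[d,m]^{2r+1}$ whose axis coordinate, if there is one, equals $d$. Distinct vertices $z,z'$ in equal or consecutive levels are adjacent if $\|z-z'\|\leq1$. To attach the cone to $L_t$, we join $(y,c)$ in level $1$ to $(x,h,t)$ whenever $(x,h)\in S$, $\|y-x\|\leq1$ and $c=h^+$. The only vertex of level $m$ is the \emph{apex}.

Every rail of $S$ has a neighbor in level $1$, and every vertex of level $d<m$ has one in level $d+1$. A vertex $z$ of level $d>1$ is adjacent to $z-\one$ in level $d-1$, and $(y,c)$ in level $1$ is adjacent to the rail $(y-\one,c^-)$. So the vertices of level $d$ are at distance $d$ from the layer and $m-d$ from the apex. The vertices of $S\times\{t\}$ are at distance $m$ from the apex.

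\medskip
\noindent\textbf{Tests.}
For distinct siblings $\omega,\omega'$, the \emph{test} $(\omega,\omega')$ attached to $L_t$ consists of two vertices. One is adjacent to $(\omega,t)$ and $(\omega',t)$, and the other only to $(\omega',t)$. A vertex outside the test resolves these two vertices if and only if it is strictly closer to $(\omega,t)$ than to $(\omega',t)$.

\begin{lemma}\label{lem:cable}
Let $G$ be obtained from the cable by attaching cones and tests and pinning some apexes.
\begin{itemize}
\item[i)] $\tl(G)\leq\ell$.
\item[ii)] If a vertex $s$ of the cable or of a gadget resolves a test $(\omega,\omega')$, then $s$ belongs to that test, or lies on the rail $\omega$, or belongs to a gadget that has a vertex adjacent to the rail $\omega$ but not to $\omega'$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), fix $t<\theta$. Define the \emph{position} of $(x,h,t)$, of $(y,c)\in M_t$ and of $(x,h,t+1)$ to be $x$, $y$ and $x+\one$ respectively. For $j\in[0,r]$, let $X_{t,j}$ consist of the vertices of $L_t\cup M_t\cup L_{t+1}$ with position in $o_j+[0,\ell]^r$. Then $L_t\subseteq X_{t,0}$ and $L_{t+1}\subseteq X_{t,r}$. Each vertex occurs in consecutive bags, because the coordinates of $o_j$ are monotone in $j$. The bag $X_{t,j}$ contains the edge along every rail with $x\in o_j+[0,m]^r$, and all edges at the connectors with $y\in o_j+[1,m]^r$. These connectors form a set of diameter at most $m-1$ that dominates the bag. So the bag has diameter at most $m+1=\ell$. Listing the $X_{t,j}$ in lexicographic order gives a path decomposition of the cable.

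For a cone, we attach a path of bags to a bag containing its layer. The first consists of the foot and level $1$, and each later one of two consecutive levels. Each of these bags is dominated by a level, and levels have diameter at most $m-1$. A test together with its neighbors forms a bag of diameter two. Leaves are added in the obvious way.

For ii), we first observe that any two cable vertices are joined by a shortest path inside the cable. A test vertex cannot be interior to a shortest path, as its neighborhood is a clique. For a cone at $L_t$, map each vertex $(y,c)$ to $(y,c)\in M_t$, or to $(y+\one,c)\in M_{t-1}$ if $t=\theta$, and keep the cable fixed. This maps edges to edges or to single vertices, which proves the observation.

Now let the test be attached to $L_t$, and suppose that none of the three alternatives holds. Take a shortest path from $s$ to $(\omega,t)$ that stays in the cable after entering it. Replace each of its vertices $(\omega,t')$ by $(\omega',t')$. Siblings have the same closed neighborhood within a layer and the same adjacent connectors. So consecutive vertices remain adjacent or equal, and for the edge entering the cable this holds by assumption. Thus $\dist(s,(\omega',t))\leq\dist(s,(\omega,t))$, and $s$ does not resolve the test.
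\end{proof}

The solution will have only just enough vertices to tell the rails apart, and the same vertices must also transmit an assignment. The next lemma lets them do both. It is closely related to the reverse Sauer inequality (see~\cite{BR}).

\begin{lemma}\label{lem:perm}
Let $Z$ be a finite set. Suppose that a bit $\beta(h,i)$ is prescribed for every $h\in\{0,1\}^Z$ and $i\in Z$ with $h_i=0$. Then some permutation $\pi$ of $\{0,1\}^Z$ satisfies $\pi(h)_i=\beta(h,i)$ for all these $h$ and $i$.
\end{lemma}

\begin{proof}
The case $Z=\emptyset$ is trivial. Otherwise pick $i\in Z$, and apply induction separately to the halves $h_i=0$ and $h_i=1$ to define the coordinates of $\pi$ other than $i$. Each vector of $\{0,1\}^{Z\setminus\{i\}}$ is now assigned to exactly one vector in each half. Give the one with $h_i=0$ its prescribed $i$-th bit, and give the other the opposite bit.
\end{proof}

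\subsection{The reduction}
\begin{proof}[Proof of Theorem~\ref{thm:k} for $\ell\geq2$]
Let $r\geq5$ be the least integer with $r\ell^{2r-4}\geq9\lceil N/r\rceil$. Then $r^2\ell^{2r}=\Theta(N)$, $r=\Theta(\log N)$ and $|\Omega|=O(N/r)$. Divide the variables into groups $1,\ldots,r$ of size at most $\lceil N/r\rceil$. For a clause $C$, let $I_C$ be the set of groups containing its variables.

We give each clause $C$ an active rail $\omega_C$ with $h_i(\omega_C)=0$ for all $i\in I_C$, so that clauses sharing a group receive different rails. This can be done greedily, since $C$ has at least $|\Lambda|\ell^{r-3}\geq r\ell^{2r-4}$ candidates and shares a group with fewer than $9\lceil N/r\rceil$ other clauses. Let $\omega_C'$ be the sibling of $\omega_C$ that has $h_i=1$ exactly for $i\in I_C$.

Let $\gamma$ be the rail with $x=0$ and $h=(0,1,\ldots,1)$. For $i\in[1,r]$, obtain $\gamma_i$ from it by setting $h_i=0$. The rails $\omega_C'$, $\gamma$ and $\gamma_i$ all have $h_0=0$, so they are inactive. Since $r-1>3$, no $\gamma_i$ equals any $\omega_C'$.

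A \emph{selector} for group $i$ is a cone with axis $c_i$ whose foot $S$ has the following property: some assignment to group $i$ satisfies every clause $C$ with $i\in I_C$ and $\omega_C\in S$. We attach
\begin{itemize}
\item cones without an axis to $L_0$ and $L_\theta$, with apexes $a$ and $b$ respectively;
\item for each $i\in[1,r]$, the cone with axis $y_i$ to $L_0$, with apex $u_i$;
\item the cone with axis $c_0$ and foot $\{\omega\mid h_0(\omega)=0\}$ to $L_0$, with apex $s_0$;
\item all selectors, all \emph{group tests} $(\gamma_i,\gamma)$ and all \emph{clause tests} $(\omega_C,\omega_C')$, one gadget to each of the layers $L_1,\ldots,L_{\theta-1}$.
\end{itemize}
The last item defines $\theta$. We pin $a,b,u_1,\ldots,u_r,s_0$, call the resulting graph $G$, and put $k=2r+3$.

By Lemma~\ref{lem:cable}, $\tl(G)\leq\ell$. There are at most $r2^{|\Omega|}$ selectors, and $G$ can be constructed in time $2^{O(N/r)}=2^{o(N)}$. Also $k^2\ell^k=O(N)$. It remains to show that $\md(G)\leq k$ if and only if $\varphi$ is satisfiable.

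\medskip
\noindent\textbf{From a resolving set to an assignment.}
Let $W$ be a resolving set with $|W|\leq k$. It contains a leaf at each of the $r+3$ pinned apexes. Every test $(\omega,\omega')$ has $h_0(\omega')=0$. So if a vertex in the cone of a pinned apex is adjacent to $\omega$, it is also adjacent to $\omega'$. By Lemma~\ref{lem:cable}, the pinned apexes and their leaves resolve no test.

By the same lemma, a vertex resolving the $i$-th group test lies in that test, on the rail $\gamma_i$, or in a selector for group $i$. These sets of vertices are disjoint for different $i$. So $W$ consists of the $r+3$ leaves and one such vertex $w_i$ for each $i\in[1,r]$. If $w_i$ lies in a selector, give group $i$ an assignment witnessing the defining property of that selector. Assign the other groups arbitrarily.

The test of a clause $C$ is resolved by some $w_i$. By Lemma~\ref{lem:cable}, $w_i$ lies in a selector whose foot contains $\omega_C$ but not $\omega_C'$. The first fact gives $h_i(\omega_C')\leq1$, and the second gives $h_i(\omega_C')\neq0$. Thus $i\in I_C$, and the assignment to group $i$ satisfies $C$.

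\medskip
\noindent\textbf{From an assignment to a resolving set.}
Fix a satisfying assignment. The active siblings of an active rail $(x,h)$ form a cube $\{0,1\}^Z$, where $Z=\{i\in[1,r]\mid h_i\leq1\}$. Apply Lemma~\ref{lem:perm} to each such cube. We obtain a permutation $\pi$ of $\Omega$ that fixes the inactive rails, maps every rail to a sibling, and has the following property for all $C$ and $i\in I_C$:
\[
h_i(\pi\omega_C)=0\quad\Longleftrightarrow\quad\text{the assignment to group $i$ satisfies $C$}.
\]
These prescriptions are allowed because $h_i(\omega_C)=0$. They do not conflict, because clauses sharing a group have different rails.

For $i\in[1,r]$, the set $S_i=\{\omega\mid h_i(\pi\omega)=0\}$ is then the foot of a selector for group $i$. Let $s_i$ be its apex. For $i=0$, the same formula gives the foot of the cone of $s_0$. We first show that
\[
U=\{a,b,u_1,\ldots,u_r,s_0,\ldots,s_r\}
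\]
resolves all pairs of vertices of the cable and the gadgets. To do so, we compute the distances from each of these apexes to the vertices outside its own cone.

\emph{Distances from $a$ and $b$.} A vertex of level $d$ in $L_t$ or in a gadget at $L_t$ has distances $m+t+d$ and $m+\theta-t+d$ from $a$ and $b$. A vertex of $M_t$ has distances $m+t+1$ and $m+\theta-t$. So these two distances determine $t$, whether the vertex is a connector, and otherwise its level.

\emph{Distances from $u_i$.} Let $\phi(v)=m+t+x_i$ for $v=(x,h,t)$, and $\phi(v)=m+t+y_i$ for $v=(y,c)$ in $M_t$ or in a cone at $L_t$. The function $\phi$ equals $m$ on the foot of the cone of $u_i$ and changes by at most one along an edge. Shortest paths do not pass through tests, so $\dist(u_i,v)\geq\phi(v)$.

Equality holds because every vertex outside that foot has a neighbor with smaller $\phi$. From $L_t$ with $t>0$, follow the rail. In $L_0$, decrease all positive entries of $x$ by one. From $M_t$ or from level $1$ of a cone, go to $(y-\one,c^-,t)$. From a higher level, subtract $\one$ and go down one level.

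\emph{Distances from $s_i$.} Let the cone of $s_i$ be attached to $L_\tau$, and put
\[
\psi(v)=\begin{cases}
m+|t-\tau|+h_i(\pi\omega)&\text{if }v=(\omega,t),\\
m+|t-\tau|+c_i&\text{if $v=(y,c)$ is in a cone at }L_t,\\
m+\min\{|t-\tau|,|t+1-\tau|\}+c_i&\text{if }v=(y,c)\in M_t.
\end{cases}
\]
For $\omega=(x,h)$ we have $h_i^+-h_i(\pi\omega)\in\{0,1\}$. Hence $\psi$ changes by at most one along an edge. It equals $m$ on $S_i\times\{\tau\}$, so $\dist(s_i,v)\geq\psi(v)$.

Call $(\omega,\tau)$ \emph{exceptional} if $h_i(\pi\omega)\geq2$. Every non-exceptional vertex outside $S_i\times\{\tau\}$ has a non-exceptional neighbor with smaller $\psi$:
\begin{itemize}
\item From a level $d>1$ of a cone, subtract $\one$ and go down one level.
\item From a connector or from level $1$ of a cone, decrease $c_i$ if $c_i>1$. If $c_i=1$, go to the inactive rail $(y-\one,c^-)$; for a connector, do so in the layer nearer to $L_\tau$.
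\item From $(\omega,t)$ with $t\neq\tau$, move towards $L_\tau$. Use the rail if $h_i(\pi\omega)\leq1$, and go to a connector otherwise.
\item From $(\omega,\tau)$ with $\omega=(x,h)$ and $h_i(\pi\omega)=1$, go to $(x,h^-,\tau)$.
\end{itemize}
So $\dist(s_i,v)=\psi(v)$ for non-exceptional $v$. An exceptional vertex $v$ has no neighbor with smaller $\psi$, and it is adjacent to a connector with the same $\psi$. Its distance is therefore $\psi(v)+1$. In every layer, then, the distance from $s_i$ determines $h_i(\pi\omega)$.

\emph{Identifying a vertex.} Suppose that we know the distances from $U$ to $v$. The vertex $v$ lies in the cone of an apex in $U$ exactly when it is at distance less than $m$ from that apex, and this distance then gives its level. Otherwise, $a$ and $b$ determine the layer, connector set or gadget containing $v$, as well as its level.

If $v=(\omega,t)$, the $u_i$ and $s_i$ determine $\pi\omega$ and hence $v$. If $v$ is a connector or lies in a cone, they determine all coordinates of $(y,c)$. The only exception is the axis coordinate in the cone of $u_i$ or $s_i$ itself, and that coordinate equals the level. The $i$-th group test is resolved by $s_i$, as $\gamma_i\in S_i$ and $\gamma\notin S_i$. The test of a clause $C$ is resolved by $s_i$ for any group $i$ that satisfies $C$, as $\omega_C\in S_i$ and $\omega_C'\notin S_i$.

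Finally, replace each pinned apex $s$ in $U$ by one of its leaves. The other leaf could be confused only with a neighbor of $s$ in level $m-1$. But it is farther than these neighbors from $a$, or from $b$ if $s=a$. So we have a resolving set of size $k$.
\end{proof}

\section{A lower bound in terms of the maximum degree}
We use the terminology from the beginning of Section~\ref{sec:cable} with a different cable. This time the solution may be large, so we can afford to pin many vertices.

\begin{lemma}\label{lem:deg}
Let $\varphi$ be a formula with $N$ variables, and let $\ell\geq2$ and $q\geq4$ be integers with $q^\ell\geq192\lceil\log_2(2N)\rceil$. In time polynomial in $N$ and $q^\ell$ one can construct an instance $(G,k)$ of \mdim{} that is a yes-instance exactly when $\varphi$ is satisfiable, and in which $G$ has tree-length at most $\ell$ and maximum degree at most $6q+6$.
\end{lemma}

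\begin{proof}
Let $H_d$ be the de Bruijn graph on the words $[1,q]^d$. Two distinct words are adjacent if one arises from the other by deleting the first letter and appending a letter. This graph has maximum degree at most $2q$ and diameter at most $d$. The rails are $\Omega=[1,q]^\ell$. Let $\Omega_i$ be the set of rails with last letter $i$, and let $D=\Omega_4\cup\cdots\cup\Omega_q$.

We represent the literals by a superimposed code, following Kautz and Singleton~\cite{KS}. Let $a=\lceil\log_2(2N)\rceil$, and consider the words of length $3a$ over $16$ letters. Each of them agrees in at least $a$ positions with at most $\binom{3a}{a}16^{2a}\leq16^{3a}/2^a$ words. So we can greedily choose one word per literal such that any two agree in fewer than $a$ positions. View a word as a set of position--letter pairs. Since $|D|\geq q^\ell/4\geq48a$, we obtain sets $D_\lambda\subseteq D$ such that, for every literal $\lambda$ and clause $C$,
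\begin{equation}\label{eq:cover}
D_\lambda\subseteq\bigcup_{\lambda'\in C}D_{\lambda'}\quad\Longleftrightarrow\quad\lambda\in C.
\end{equation}

\noindent\textbf{Construction.}
Each layer is a copy of $H_\ell$. For every rail $\omega$, the set $M_t$ has a connector adjacent to the copies of the closed neighborhood $N_{H_\ell}[\omega]$ in $L_t$ and $L_{t+1}$. This neighborhood meets every $\Omega_i$.

A \emph{tower} with feet $S^0,S^1\subseteq\Omega$ has levels $1,\ldots,\ell$, where level $d$ is $[1,q]^{\ell-d}\times\{0,1\}$. Two distinct vertices of a level are adjacent if their words are equal or adjacent in $H_{\ell-d}$. Write $\hat u$ for the word $u$ without its last letter. For $d<\ell$, we join $(u,e)$ in level $d$ to $(\hat u,e)$ in level $d+1$. In the layer of the tower, we join each rail $\omega\in S^e$ to $(\hat\omega,e)$. The two vertices of level $\ell$ are the \emph{apexes}. We attach the following gadgets, one to each layer.
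\begin{itemize}
\item For each variable $z$, a tower with feet $\Omega_1\cup D_z$ and $\Omega_2\cup D_{\neg z}$, whose apexes represent $z$ and $\neg z$. We add a vertex $o$ adjacent to all of level $\ell-1$, a vertex $g$ adjacent to $o$ and both apexes, and a vertex $g'$ adjacent only to $o$.
\item For each clause $C$, a tower with feet $\Omega_1\cup\Omega_2$ and $A_C=\Omega_3\cup\bigl(D\setminus\bigcup_{\lambda\in C}D_\lambda\bigr)$.
\item For each $(\omega,\alpha,\beta)\in\Omega\times\Omega_1\times\Omega_3$, a \emph{probe}, which is a single vertex adjacent to the rails $\omega$, $\alpha$ and $\beta$.
\end{itemize}
We pin all connectors and probes, and let $k$ be $N$ plus the number of pinned vertices.

\medskip
\noindent\textbf{Degree and tree-length.}
A layer vertex has at most $2q$ neighbors in its layer, two on its rail, $2(2q+1)$ among the connectors and two in a gadget. This is $6q+6$ in total. All other degrees are at most $5q+3$.

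We use the sets $L_t\cup L_{t+1}$ as a path of bags. If $\omega$ and $\omega'$ are at distance at most one in $H_\ell$, then $(\omega,t)$ and $(\omega',t+1)$ are at distance at most two. Otherwise, we can change layers by routing the first two steps of a shortest $(\omega,\omega')$-path through a connector. So these bags have diameter at most $\ell$. Each connector and probe gets its closed neighborhood as a bag.

For a tower we use a path of bags: the feet with level $1$, followed by the pairs of consecutive levels. These have diameter at most $\ell$, because the feet lie in a layer, and each level has diameter at most $\ell-1$ and dominates the set below it. For a variable, we add $o$ to the last bag and attach the closed neighborhoods of $g$ and $g'$ as bags. Thus $\tl(G)\leq\ell$.

\medskip
\noindent\textbf{Distances.}
For a vertex $v$ of a layer or a gadget, let $\lev(v)$ be its level. Its \emph{shadow} is the set of rails nearest to it in its layer. The shadow of $(u,e)$ consists of the rails of $S^e$ with prefix $u$. The shadow of $o$, $g$ and $g'$ is the union of the two feet. A connector has level $1$, and its shadow is the set of rails adjacent to it.

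Let $s$ be a connector or a vertex of a gadget not containing $v$. Let $L_t$ and $L_{t'}$ be the layers of $s$ and $v$, where for a connector we take the adjacent layer nearer to $v$. One can move between layers in a single step only along a rail. Hence
\begin{equation}\label{eq:shadow}
\dist(s,v)\geq\lev(s)+|t-t'|+\lev(v),\quad\text{with equality exactly when the shadows meet.}
\end{equation}
The shadow of a pinned vertex meets both $\Omega_1$ and $\Omega_3$, so it does not resolve the apexes of any clause. The shadow of a vertex in a variable gadget meets $\Omega_1\cup\Omega_2$. So such a vertex resolves the apexes of $C$ exactly when its shadow misses $A_C$. By~\eqref{eq:cover}, the apex of a literal $\lambda$ does so exactly when $\lambda\in C$. The vertices $g$ and $g'$ do so only if $C$ contains both literals of their variable.

\medskip
\noindent\textbf{From a resolving set to an assignment.}
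In a variable gadget, the pair $g,g'$ is resolved only by $g$, $g'$ and the two apexes, because every other vertex is at least as close to $o$ as to the apexes. So a resolving set of size at most $k$ consists of one leaf at each pinned vertex and one of these four vertices for each variable. Make the literals of the chosen apexes true, and set the other variables arbitrarily. The apexes of every clause are resolved, so every clause is satisfied.

\medskip
\noindent\textbf{From an assignment to a resolving set.}
Given a satisfying assignment, choose one leaf at each pinned vertex and the apexes of the true literals. The distances to the pinned vertices identify these vertices. They also identify the unchosen leaves, since such a leaf is adjacent to exactly one pinned vertex, whereas a layer vertex is adjacent to at least two.

Every remaining vertex $v$ lies in a layer or in a variable or clause gadget. Its nearest connectors are at distance $\lev(v)+1$, and they occur in exactly the connector sets next to its layer. So we only need to resolve distinct vertices $v,v'$ with the same layer and level.

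Suppose that this level is less than $\ell$. The two shadows differ, because in each tower $S^0$ contains $\Omega_1$ and $S^1$ avoids it. Say that $\omega$ lies in the shadow of $v$ but not in that of $v'$. All rails in the shadow of $v'$ have the same first letter. Since $\ell\geq2$, there are $\alpha\in\Omega_1$ and $\beta\in\Omega_3$ outside that shadow. By~\eqref{eq:shadow}, the probe $(\omega,\alpha,\beta)$ resolves $v$ and $v'$.

The apexes of a clause are resolved by the apex of a true literal. In a variable gadget, the chosen apex has distances $0,1,2$ to the three vertices of level $\ell$, and distances $1,3$ to $g,g'$. So the chosen set is resolving.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
For fixed $\ell\geq2$, apply Lemma~\ref{lem:deg} with the least permissible $q$. Then $\Delta^\ell=O(\log N)$. For the second statement, take $q=4$ and the least permissible $\ell$. Then $\Delta\leq30$ and $4^\ell=O(\log N)$. In both cases, an algorithm with the stated running time would decide $\varphi$ in time $2^{N^{o(1)}}$, contradicting ETH.
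\end{proof}

\section{Conclusions}
Assuming ETH, the optimal parameter dependence of \mdim{} on graphs of tree-length at most $\ell$ is $2^{\Theta(k^2\ell^k)}$ for every fixed $\ell\geq1$, and $2^{2^{\Theta(\Delta^\ell)}}$ for every fixed $\ell\geq2$. For chordal graphs parameterized by the degree, the dependence drops to $2^{\Delta^{O(1)}}$, but we have not determined the best power of $\Delta$. We also leave open whether the triple-exponential lower bound of Theorem~\ref{thm:deg} holds for subcubic graphs, and whether the factor $n^2$ in Theorem~\ref{thm:alg} can be made linear.

\end{document}
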